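\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hskn}{K3^{[n]}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}

\title[Large families of non-symplectic involutions]{Large families of non-symplectic involutions on manifolds of $\hskn$-type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
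We give a short proof of the theorem of Camere, Cattaneo and Cattaneo describing the families of dimension at least $19$ of manifolds of $\hskn$-type with a non-symplectic involution, for $n\leq 5$. The only arithmetic tools are the reduction of binary quadratic forms and Eichler's criterion. Along the way we recover, for all $n$, their existence theorem and their list of discriminant groups.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives an elementary route to the classification of the largest families of non-symplectic involutions on manifolds of $\hskn$-type. For $n=2$ these involutions were studied by Beauville \cite{BeauInv}, Ohashi--Wandel \cite{OW} and Boissi\`ere--Camere--Sarti \cite{BCS}. For arbitrary $n$, Joumaah \cite{joumaah} described their deformation types by means of chambers in the invariant lattice. Building on his work, Camere, Cattaneo and Cattaneo \cite{CCC} determined all families of dimension at least $19$ for $n\leq 5$.

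The argument of \cite{CCC}, which is the only one we know for $n\geq3$, lists all pairs of invariant and anti-invariant lattices $T,S$ with $\rk T\leq 2$. It uses the classification of $2$-elementary lattices, Nikulin's theory of primitive embeddings \cite{nikulin} and several results on uniqueness in a genus. The maximal families are then extracted from the lists, and their components are counted with Joumaah's theorem and a table of wall divisors.

We use none of these results and we do not produce the lists. The starting point is that the subgroup $2A_T$ of the discriminant group of $T$ is cyclic, of order $1$ or $n-1$. If $\rk T=2$ and $n\leq5$, this gives $|A_T|\leq16$, and then $T$ either is $U(2)$ or contains a vector of square $\pm2$. In the second case a reflection shows that the family is not maximal, so there is no need to identify $T$, $S$ or their embeddings.

\subsection*{IHS manifolds and their periods}

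An irreducible holomorphic symplectic (IHS) manifold is of $\hskn$-type if it is a deformation of the Hilbert scheme of $n$ points on a $K3$ surface. All manifolds $X,Y$ below are of this type, with $n\geq 2$. We put $m=n-1$. A \emph{marking} is an isometry $\eta$ from $H^2(X,\IZ)$ to
\[
L=L_n=\Lambda\oplus\IZ\delta,\qquad \Lambda=U^{\oplus3}\oplus E_8^{\oplus2},\qquad \delta^2=-2m .
\]
For a lattice $N$ let $\Omega_N=\{p\in\IP(N_\IC)\mid (p,p)=0,\ (p,\bar p)>0\}$. The moduli space $\cM_L$ of marked manifolds is a non-Hausdorff complex manifold, and the period map $\cP\colon\cM_L\to\Omega_L$ is a local isomorphism \cite[\S2]{markman}. We say that $\kappa\in L_\IR$ is \emph{K\"ahler} at $(X,\eta)$ if $\eta^{-1}(\kappa)$ is a K\"ahler class. This is an open condition on the locus where $\kappa$ has type $(1,1)$.

We rely on four general theorems, none of which is about involutions.

\begin{itemize}
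\item[(A)] \emph{Surjectivity} (\cite[Thm.~8.1]{huybrechts}, \cite[Lemma~5.11, Thm.~5.16]{markman}). The map $\cP$ is surjective. More precisely, let $p\in\Omega_L$, and let $\kappa\in L_\IR\cap p^\perp$ have positive square and be orthogonal to no non-zero vector of $L\cap p^\perp$. Then $\kappa$ is K\"ahler at some point of $\cP^{-1}(p)$.

\item[(B)] \emph{Torelli theorem} (Verbitsky, Markman; \cite[Thm.~1.3]{markman}). A parallel transport operator $H^2(X,\IZ)\to H^2(Y,\IZ)$ which is a Hodge isometry and sends a K\"ahler class to a K\"ahler class is induced by an isomorphism. The isomorphism is unique, since $\aut(X)$ acts faithfully on $H^2(X,\IZ)$ (\cite[Prop.~10]{BeauRmk}; see \cite[\S4]{joumaah}).

\item[(C)] \emph{Monodromy} (\cite[\S4, Lemma~9.2]{markman}). Orient the positive $3$-spaces of $H^2(X,\IR)$ by $(\operatorname{Re}\omega,\operatorname{Im}\omega,\kappa)$, with $\omega$ symplectic and $\kappa$ K\"ahler. Parallel transport preserves orientations. An isometry of $H^2(X,\IZ)$ is a parallel transport operator if and only if it preserves the orientation and acts as $\pm\id$ on the discriminant group.

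\item[(D)] \emph{Ample cone} (\cite[Thm.~3.11]{huybrechts}; \cite[Thm.~1]{BHT} in dual form, extending \cite[\S12]{BM}). If $\NS(X)$ contains a class of positive square, then $X$ is projective. In this case $H^2(X,\IZ)=v^\perp$ for a primitive vector $v$ of square $2m$ in an even unimodular lattice $M$, with the following property. Write $\bar s=s-\frac{(s,v)}{2m}v$ for $s\in M$. The ample cone is a connected component of $\{x\in \NS(X)_\IR\mid x^2>0\}\setminus\bigcup\bar s^\perp$, where the union is over the $s\in M$ with
\[
\bar s\in\NS(X)_\IQ,\qquad \bar s^2<0,\qquad s^2\geq-2,\qquad 0\leq (s,v)\leq m .
\]
\end{itemize}

\subsection*{Outline and main results}

A sublattice $T\subset L$ is \emph{admissible} if it has signature $(1,\rk T-1)$ and is the invariant lattice of an involution $\rho\in O(L)$ acting as $\pm\id$ on $A_L$. Then $\rho=-\id$ on $S=T^\perp$, so $T$ determines $\rho$. We denote by $\cM_{T,\rho}\subset\cM_L$ the set of $(X,\eta)$ such that $\eta^{-1}\rho\eta=i^*$ for a non-symplectic involution $i\in\aut(X)$.

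Section \ref{sec:lattices} computes $2A_T$. Section \ref{sec:existence} identifies the closure of $\cM_{T,\rho}$ by the usual Torelli argument, which also gives the existence theorem \cite[Thm.~2.3]{CCC}.

\begin{thm}[Theorem \ref{thm:existence}]
Let $n\geq 2$ and let $T\subset L$ be admissible with $\rk T\leq20$. Then $\cM_{T,\rho}$ is a non-empty, open and dense subset of $\cP^{-1}(\Omega_S)$.
\end{thm}

In Section \ref{sec:geography} we prove the main result, which is \cite[Thm.~3.11]{CCC}. The involutions in the statement are those of Table \ref{table}.

\begin{thm}[Theorem \ref{thm:main}]
Let $(X,\eta)$ be a marked manifold of $\hskn$-type, $2\leq n\leq5$, with a non-symplectic involution $i$ such that $(X,i)$ moves in a family of dimension $d\geq19$. Then $(X,\eta)$ lies in the closure of $\cM_{\langle2\rangle,\rho_a}$, of $\cM_{U(2),\rho_1}$, or of
\[
\cM_{\langle4\rangle,\rho_c}\ \ (n=3),\qquad \cM_{\langle2\rangle,\rho_b}\ \ (n=4),\qquad \cM_{U(2),\rho_2}\ \ (n=5).
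\]
The last space has three irreducible components, and the others are irreducible.
\end{thm}

\subsection*{Notations and conventions}

For a lattice $N$ we write $A_N=N^\vee/N$. The lattice $E_8$ is negative definite. We denote by $e,f$ and $e',f'$ the standard isotropic bases of the first two summands $U$ of $L$.

The divisibility of $x\in L$ is the positive generator $\divi(x)$ of $(x,L)$. Since $\Lambda$ is unimodular, a primitive $x$ has even divisibility if and only if $x\equiv\delta \pmod{2L}$. \emph{Eichler's criterion} \cite[Prop.~3.3]{GHS} states that, in an even lattice $N$ containing $U^{\oplus2}$, the $O(N)$-orbit of a primitive vector $x$ is determined by $x^2$ and by the class of $x/\divi(x)$ in $A_N$.

As in \cite{CCC}, sublattices of $L$ are considered up to $O(L)$, so the main theorem allows a change of marking. Likewise, irreducible components are counted as deformation types of pairs $(X,i)$. In other words, they are the connected components of the manifold $\cM_{T,\rho}$, taken modulo the group $G_T=\{g\in O(L)\mid g(T)=T\}$ of changes of marking. See also Remark \ref{rem:marked}.

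\section{Invariant lattices of involutions of \texorpdfstring{$L_n$}{Ln}}\label{sec:lattices}

We adapt to $L$ the classical proof that an involution of a unimodular lattice has a $2$-elementary invariant lattice.

\begin{lemma}\label{lem:cyclic}
Let $\rho\in O(L)$ be an involution with invariant lattice $T$, acting on $A_L$ as $\varepsilon=\pm1$. Then $2A_T$ is trivial if $\varepsilon=-1$, and cyclic of order $m$ if $\varepsilon=1$.
\end{lemma}

\begin{proof}
As $T$ is primitive, the orthogonal projection $\frac12(\id+\rho)$ maps $L^\vee=L+\IZ\frac{\delta}{2m}$ onto $T^\vee$. Since $(\id+\rho)L\subset T$, the group $2A_T$ is generated by the class of
\[
\frac{\delta+\rho(\delta)}{2m}\equiv(1+\varepsilon)\frac{\delta}{2m}\pmod L .
\]
The order of this vector modulo $T=L\cap T_\IQ$ equals its order modulo $L$, which is $1$ if $\varepsilon=-1$ and $m$ if $\varepsilon=1$.
\end{proof}

\begin{rem}
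Although we shall not need it, the list of discriminant groups in \cite[Prop.~1.6]{CCC} follows. Replacing $\rho$ by $-\rho$ exchanges $T$ and $S$, so assume $\varepsilon=1$. Then $2A_T\cong\IZ/m\IZ$ and $2A_S=0$. Write $|A_T|=2^jm$ and $|A_S|=2^k$, so that $2^j$ and $2^k$ are the orders of the $2$-torsion subgroups. The group $L/(T\oplus S)\cong(\IZ/2\IZ)^{a}$ embeds in both, and $|A_T||A_S|=2^{2a}\cdot2m$. Hence $\{j,k\}=\{a,a+1\}$. Now $A_S\cong(\IZ/2\IZ)^k$, and $A_T\cong(\IZ/2\IZ)^{j-1}\oplus\IZ/2m\IZ$ unless $j=0$, in which case $m$ is odd and $A_T\cong\IZ/m\IZ$. These are the three cases of loc.\ cit.
\end{rem}

\section{Existence of involutions}\label{sec:existence}

The arguments of this section are standard; compare \cite[\S2]{OW}, \cite{joumaah} and \cite[\S2]{CCC}. First we put the Torelli theorem in a convenient form. An isometry of $L$ acts on $A_L$ as multiplication by an integer $k$ with $k^2\equiv1\pmod{4m}$. For $m\leq4$ this forces $k\equiv\pm1\pmod{2m}$, so
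\begin{equation}\label{eq:pm}
\text{for $n\leq5$, every isometry of $L$ acts as $\pm\id$ on $A_L$.}
\end{equation}

\begin{lemma}\label{lem:torelli}
Let $\varphi\colon H^2(X,\IZ)\to H^2(Y,\IZ)$ be a Hodge isometry sending a K\"ahler class to a K\"ahler class. Assume either that $X=Y$ and $\varphi$ acts as $\pm\id$ on the discriminant group, or that $n\leq5$. Then $\varphi$ is induced by a unique isomorphism.
\end{lemma}

\begin{proof}
The isometry $\varphi$ preserves orientations. In the first case it is a parallel transport operator by (C). In the second case, its composite with any parallel transport operator from $Y$ to $X$ is one by (C) and \eqref{eq:pm}, hence so is $\varphi$. Now apply (B).
\end{proof}

Let $T$ be admissible with $\rk T\leq20$. Then $S$ has signature $(2,21-\rk T)$. The manifold $\Omega_S$ has dimension $21-\rk T$ and two connected components, given by the two orientations of the positive planes in $S_\IR$. We call $p\in\Omega_S$, and every point of $\cP^{-1}(p)$, \emph{generic} if $L\cap p^\perp=T$. The other periods form a countable union of hypersurfaces. Therefore the generic periods form a dense connected subset of each component of $\Omega_S$, and the generic points are dense in $\cP^{-1}(\Omega_S)$.

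\begin{theorem}\label{thm:existence}
Let $n\geq2$ and let $T\subset L$ be admissible with $\rk T\leq20$. Then $\cM_{T,\rho}$ is the set of points of $\cP^{-1}(\Omega_S)$ at which some vector of $T_\IR$ is K\"ahler. It is a non-empty, open and dense subset of $\cP^{-1}(\Omega_S)$. In particular, if $T'\subset T$ is also admissible, with involution $\rho'$, then $\cM_{T,\rho}$ lies in the closure of $\cM_{T',\rho'}$.
\end{theorem}

\begin{proof}
A non-symplectic involution $i$ acts as $-1$ on $H^{2,0}(X)$, and it fixes the K\"ahler class $\kappa+i^*\kappa$ for any K\"ahler class $\kappa$. Conversely, suppose that $\cP(X,\eta)\in\Omega_S$ and that a vector of $T_\IR$ is K\"ahler. Then $\eta^{-1}\rho\eta$ is a Hodge isometry fixing a K\"ahler class. By Lemma \ref{lem:torelli} it is induced by an automorphism, which is non-symplectic and, by uniqueness, an involution.

This description shows that $\cM_{T,\rho}$ is open in $\cP^{-1}(\Omega_S)$. Generic points exist by (A). At such a point $\eta(\NS(X))=T$, so $T$ contains an ample class by (D). Thus $\cM_{T,\rho}$ contains all generic points, and it is non-empty and dense. Finally, $T'\subset T$ gives $\Omega_S\subset\Omega_{S'}$ for $S'=(T')^\perp$.
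\end{proof}

\section{Geography of the large families}\label{sec:geography}

From now on $2\leq n\leq5$, that is, $1\leq m\leq4$. We first find the minimal admissible sublattices of rank at most two, and then count the components of their moduli spaces.

\subsection{Minimal invariant sublattices}

Put
\[
u=2e+2f+\delta,\qquad\text{so that}\qquad u^2=8-2m,\quad \divi(u)=2,
\]
and consider the primitive sublattices of Table \ref{table}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|l|}
\hline
$n$ & involution & $T$ & $S$\\ \hline\hline
all & $\rho_a$ & $T_a=\IZ(e+f)\cong\langle2\rangle$ & $U^{\oplus2}\oplus E_8^{\oplus2}\oplus\langle-2\rangle\oplus\langle-2m\rangle$\\ \hline
$4$ & $\rho_b$ & $T_b=\IZ u\cong\langle2\rangle$ & $U^{\oplus2}\oplus E_8^{\oplus2}\oplus\left(\begin{smallmatrix}-2&3\\3&-6\end{smallmatrix}\right)$\\ \hline
$3$ & $\rho_c$ & $T_c=\IZ u\cong\langle4\rangle$ & $U^{\oplus2}\oplus E_8^{\oplus2}\oplus\langle-2\rangle^{\oplus2}$\\ \hline
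all & $\rho_1$ & $T_1=\langle2e+e',f\rangle\cong U(2)$ & $U\oplus U(2)\oplus E_8^{\oplus2}\oplus\langle-2m\rangle$\\ \hline
$3,5$ & $\rho_2$ & $T_2=\langle u,f\rangle\cong U(2)$ & $U^{\oplus2}\oplus E_8^{\oplus2}\oplus\langle-2m\rangle$\\ \hline
\end{tabular}
\medskip
\caption{Five admissible sublattices of $L$.}\label{table}
\end{table}

In each row the orthogonal projection $\pi$ onto $T_\IQ$ satisfies $2\pi(L)\subset T$. Hence $2\pi-\id$ is an involution of $L$, and $T$ is admissible by \eqref{eq:pm}. The last column is read off from the generators. Its only purpose is to identify our involutions with those of \cite[Rem.~3.10]{CCC}, where $\rho_c$ is called $\rho$.

\begin{prop}\label{prop:rank one}
Up to $O(L)$, an admissible sublattice of rank one is $T_a$, or $T_b$ with $n=4$, or $T_c$ with $n=3$.
\end{prop}

\begin{proof}
Let $T=\IZ h$. Since $h^2=2|2A_T|$, Lemma \ref{lem:cyclic} leaves two cases.

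Suppose that $h^2=2$. If $\divi(h)=1$, then $h$ is equivalent to $e+f$ by Eichler's criterion. Otherwise $\divi(h)=2$ and $h=2\lambda+c\delta$, with $\lambda\in\Lambda$ and $c$ odd. Then $2=h^2\equiv-2m\pmod 8$, so $m=3$ and $h$ is equivalent to $u$.

Suppose that $h^2=2m>2$ and $\varepsilon=1$. Then $\rho(\delta)=\delta+2mx$ with $x\in L$, so the projection of $\delta$ to $T_\IQ$ is $\delta+mx=kh$ for an integer $k$. We get
\[
2mk^2=(kh,\delta)=-2m+m(x,\delta)\equiv-2m\pmod{2m^2},
\]
that is, $k^2\equiv-1\pmod m$. Hence $m=2$ and $k$ is odd, so again $h=2\lambda+c\delta$ with $c$ odd. From $h^2=4$ we obtain $\lambda^2=1+c^2\equiv2\pmod8$, so $\lambda\notin2\Lambda$. Thus $\divi(h)=2$, and $h$ is equivalent to $u$.
\end{proof}

The next statement replaces the classification in rank two.

\begin{prop}\label{prop:rank two}
An admissible sublattice $T$ of rank two either contains an admissible sublattice of rank one or is isometric to $U(2)$.
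\end{prop}

\begin{proof}
Suppose that $y\in T$ has square $\pm2$. The reflection $\sigma(x)=x\mp(x,y)y$ acts trivially on $A_L$ and commutes with $\rho$. If $y^2=2$, then $\IZ y$ is the invariant lattice of $-\sigma$. If $y^2=-2$, then the positive lattice $T\cap y^\perp$ is the invariant lattice of $\rho\sigma$. In both cases we have an admissible sublattice of rank one.

Suppose now that $T$ has no vector of square $\pm2$. Let $\left(\begin{smallmatrix}2a&b\\b&2c\end{smallmatrix}\right)$ be a Gram matrix of $T$. Since $A_T$ has at most two generators, Lemma \ref{lem:cyclic} gives
\[
0<b^2-4ac=|A_T|\leq4\,|2A_T|\leq16 .
\]
We claim that $T$ has a non-zero isotropic vector. If not, take a first basis vector with $|a|$ minimal, and add a multiple of it to the second, so that $|b|\leq|a|\leq|c|$. Then $ac<0$ and $b^2-4ac\geq4a^2\geq16$. So the discriminant is $16$, a square, and $T$ is isotropic after all.

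We may therefore choose the basis so that $a=0$, $1\leq b\leq4$ and $|c|\leq b/2$. As $c\neq\pm1$, either $c=0$ or $(b,|c|)=(4,2)$. In both cases $b$ divides the Gram matrix, so $A_T\cong(\IZ/b\IZ)^2$. Since $2A_T$ is cyclic, we get $b\leq2$ and $c=0$. Finally $U$ contains a vector of square $2$, so $T\cong U(2)$.
\end{proof}

\begin{prop}\label{prop:U2}
Up to $O(L)$, a primitive sublattice $T\cong U(2)$ is $T_1$, or $T_2$ with $n$ odd.
\end{prop}

\begin{proof}
The two vectors of an isotropic basis of $T$ have divisibility $1$ or $2$. They are distinct modulo $2L$, so they are not both congruent to $\delta$, and one of them has divisibility $1$. By Eichler's criterion we may assume that it is $f$. Write $L=\langle e,f\rangle\oplus L'$. The other vector is $2e+kf+w$ with $w\in L'$ and $w^2=-4k$. Thus
\[
T=T(w):=\langle2e+w,f\rangle,\qquad w^2\in4\IZ,
\]
and $w\notin2L'$ because $T$ is primitive. For $z\in L'$, the Eichler transvection
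\[
f\mapsto f,\qquad e\mapsto e+z-\tfrac12z^2f,\qquad x\mapsto x-(x,z)f\quad(x\in L')
\]
is an isometry of $L$ taking $T(w)$ to $T(w+2z)$. So we may change $w$ modulo $2L'$, which does not change $w^2$ modulo $4$.

If $w\equiv\delta$, then $m$ is even and we obtain $T(\delta)=T_2$. Otherwise, choose $w$ with all coordinates $0$ or $1$ in a basis of $L'$ consisting of $\delta$ and a basis of the unimodular lattice $\Lambda\cap L'$. Then $w$ has divisibility $1$. Eichler's criterion in $L'$ moves it to $e'+\frac12w^2f'\equiv e'\pmod{2L'}$, and we obtain $T(e')=T_1$.
\end{proof}

\subsection{Deformation types of the maximal families}

Let $T$ be one of the lattices of Table \ref{table}, and consider the finite set
\[
\Delta(T)=\{r\in T\mid r\equiv\delta\ (\mathrm{mod}\ 2L),\ \ -2m-8\leq r^2<0\}.
\]
A \emph{chamber} is a connected component of $\{x\in T_\IR\mid x^2>0\}\setminus\bigcup_{r\in\Delta(T)}r^\perp$. Notice that we use both halves of the positive cone.

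\begin{lemma}\label{lem:walls}
At a generic point $(X,\eta)\in\cM_{T,\rho}$, the K\"ahler vectors of $T_\IR$ form a chamber.
\end{lemma}

\begin{proof}
Identify $H^2(X,\IZ)$ with $L$ by $\eta$. The vectors in question form the ample cone, so the claim is clear if $\rk T=1$. Let $T\cong U(2)$ and use the notation of (D). If $s\in M$ and $\bar s\in T_\IQ$, then $\bar s\in L^\vee\cap T_\IQ\subset T^\vee=\frac12T$. Hence $r=2\bar s$ lies in $T$ and, $v$ being primitive, $m$ divides $(s,v)$.

So only $(s,v)=0$ and $(s,v)=m$ can occur in (D). The first case would give a vector $s\in T$ of square $-2$, and $U(2)$ has none. In the second case $r=2s-v$, so $r/2$ has order two in $A_L$; this means that $r\equiv\delta\pmod{2L}$. Moreover $r^2=4s^2-2m\geq-8-2m$, so $r\in\Delta(T)$.

Conversely, let $r\in\Delta(T)$. As $M$ is unimodular, $r/2\in L^\vee$ equals $\bar s$ for some $s\in M$. Since $\bar s\notin L$, the integer $(s,v)$ is an odd multiple of $m$. Adding a multiple of $v$ to $s$, we obtain $(s,v)=m$, and then $4s^2=r^2+2m\geq-8$. Thus the hyperplanes in (D) are exactly the $r^\perp$ with $r\in\Delta(T)$.
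\end{proof}

The following is a special case of Joumaah's description of deformation types \cite{joumaah}. We prove it directly, by treating one K\"ahler vector as a polarization in the manner of \cite[\S\S7--8]{markman}. The use of generic periods and of the isometry $\beta$ comes from \cite[\S2]{OW}.

\begin{prop}\label{prop:components}
The irreducible components of $\cM_{T,\rho}$ are in bijection with the $G_T$-orbits of chambers.
\end{prop}

\begin{proof}
For a chamber $C$, let $\cM_C\subset\cP^{-1}(\Omega_S)$ be the open set where some vector of $C$ is K\"ahler. By Theorem \ref{thm:existence} and the openness of K\"ahler cones, the union of these sets is $\cM_{T,\rho}$. They are pairwise disjoint, because a non-empty intersection would contain a generic point, contradicting Lemma \ref{lem:walls}. Also $g(\cM_C)=\cM_{g(C)}$ for $g\in G_T$. It is therefore enough to show that $\cM_C$ has two connected components, exchanged by an element of $G_T$.

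Fix $\kappa\in C$ with $\kappa^\perp\cap T=0$, and let $V\subset\cM_C$ be the open set where $\kappa$ is K\"ahler. By Lemma \ref{lem:walls} it contains all generic points of $\cM_C$, so it is dense in $\cM_C$. If $(X,\eta),(Y,\eta')\in V$ have the same period, Lemma \ref{lem:torelli} applied to $(\eta')^{-1}\eta$ shows that they coincide. Hence $\cP$ identifies $V$ with an open subset of $\Omega_S$, which contains all generic periods by (A). Consequently the part of $V$ over each component of $\Omega_S$ is non-empty and connected, and the same holds for $\cM_C$.

Let $\beta$ be $-\id$ on the third summand $U$ of $L$ and $\id$ on its orthogonal complement. It fixes $T$ pointwise and reverses the orientation of the positive planes in $S_\IR$. So it exchanges the two components of $\cM_C$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,\eta)$ be a marked manifold of $\hskn$-type, $2\leq n\leq5$, with a non-symplectic involution $i$ such that $(X,i)$ moves in a family of dimension $d\geq19$. Then $(X,\eta)$ lies in the closure of one of the following spaces:
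\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
$n=2$: & $\cM_{\langle2\rangle,\rho_a}$, $\cM_{U(2),\rho_1}$;\\
$n=3$: & $\cM_{\langle2\rangle,\rho_a}$, $\cM_{U(2),\rho_1}$, $\cM_{\langle4\rangle,\rho_c}$;\\
$n=4$: & $\cM_{\langle2\rangle,\rho_a}$, $\cM_{U(2),\rho_1}$, $\cM_{\langle2\rangle,\rho_b}$;\\
$n=5$: & $\cM_{\langle2\rangle,\rho_a}$, $\cM_{U(2),\rho_1}$, $\cM_{U(2),\rho_2}$.
\end{tabular}
\end{center}
The last space has three irreducible components, and the others are irreducible.
\end{theorem}

\begin{proof}
Let $T$ be the invariant lattice of $\eta i^*\eta^{-1}$. The isometry $i^*$ is a parallel transport operator, fixes a K\"ahler class and is $-1$ on $H^{2,0}(X)$. So $T$ is admissible by (C). The deformations of $(X,i)$ have their periods in $\Omega_S$, hence $d\leq21-\rk T$ and $\rk T\leq2$.

By Propositions \ref{prop:rank one}, \ref{prop:rank two} and \ref{prop:U2}, up to $O(L)$ the lattice $T$ contains one of the lattices of Table \ref{table}. For $n=3$ we can omit $T_2$, because it contains $T_c$. The first assertion now follows from Theorem \ref{thm:existence}.

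We count components with Proposition \ref{prop:components}. The set $\Delta(T)$ is empty in rank one, where $T$ is positive definite. It is also empty for $T_1$, since $T_1\subset\Lambda$. In these cases there are two chambers, exchanged by $-\id$, and the moduli space is irreducible.

Finally let $n=5$ and $T=T_2$. The vector $xu+yf$ has square $4xy$, and it is congruent to $\delta$ modulo $2L$ exactly when $x$ is odd and $y$ is even. The condition $-16\leq4xy<0$ then gives
\[
\Delta(T_2)=\{\pm(u-2f),\ \pm(u-4f)\}.
\]
So each half of the positive cone contains three chambers. An element of $G_T$ permutes the primitive isotropic vectors $\pm u,\pm f$ of $T$. As $\divi(u)=2$ and $\divi(f)=1$, it acts on $T$ as $\pm\id$. The six chambers therefore form three orbits.
\end{proof}

\begin{rem}\label{rem:marked}
The count is the same if, instead of dividing by $G_T$, one fixes a connected component of $\cM_L$ and the half of the positive cone of $T$ which contains the K\"ahler vectors. Indeed, by (C) and \eqref{eq:pm} the space $\cM_L$ has two components, distinguished by the orientation. They are exchanged by $\beta$, so each of them contains exactly one component of every $\cM_C$.
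\end{rem}

\end{document}
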